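\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Kmin}{K_{\min}}
\newcommand{\Kmax}{K_{\max}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Run-and-tumble confinement: an elementary proof]{Run-and-tumble confinement:\\
an elementary proof of existence and stability of the equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calvez, Raoul and Schmeiser showed that a one-dimensional kinetic model of chemotaxis has an equilibrium $g$ comparable to $e^{-\alpha|x|}$, which attracts all solutions exponentially fast in $L^2(dv\,dx/g)$. We give short proofs of both statements, with explicit constants. The equilibrium is the sum of a geometric series, obtained by adding to the equation a source and a sink which turn out to cancel. The decay in time follows from an energy estimate involving the flux and the primitive of the density. Neither compactness, nor spectral theory, nor an abstract hypocoercivity theorem is used.
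\end{abstract}

\maketitle

\section{Introduction}

A population of swimming bacteria can stay localized although no force acts on it. It is enough that cells change direction more often when they move away from a source of attractant than when they approach it. Calvez, Raoul and Schmeiser \cite{CRS} studied this mechanism through the equation
\begin{equation}\label{kinetic}
 \partial_t f+v\,\partial_x f=Q(f):=\int_V K(x,v')f(t,x,v')\,dv'-K(x,v)f(t,x,v)\,,
\end{equation}
with $x\in\R$ and $v\in V=[-1/2,1/2]$. Their model case for the turning rate is
\begin{equation}\label{example}
 K(x,v)=1+\chi\sign(xv)\,,\qquad 0<\chi<1\,.
\end{equation}
They constructed a stationary state $g$ lying between two multiples of $e^{-\alpha|x|}$, and their main theorem is the exponential convergence of solutions towards a multiple of $g$ in $L^2(dv\,dx/g)$. The difficulty is that $g$ is not explicit. In \cite{CRS} it is obtained from a Milne problem, a velocity averaging lemma and the Krein--Rutman theorem. The decay is then deduced from the abstract theorem of Dolbeault, Mouhot and Schmeiser \cite{DMS}, which calls for a new splitting of the generator, a weighted Poincar\'e inequality and a weighted elliptic regularity estimate.

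Later work has mostly aimed at more general models. Mischler and Weng \cite{MW} treat any dimension by semigroup splittings, and Evans and Yolda\c{s} \cite{EY} simplify and extend their result by means of Harris's theorem. These theorems give convergence in weighted $L^1$ norms; they contain neither the two-sided bound on $g$ nor the estimate in $L^2(dv\,dx/g)$. Travelling waves are constructed in \cite{Calvez}. Unbounded velocities are considered in \cite{BEZ}, where the $L^2$ theory again follows \cite{DMS}.

Here we return to the results of \cite{CRS} and prove them by direct computations. Section~\ref{sec:stat} contains the construction of $g$. It starts from an observation that serves in \cite[proof of Proposition 2]{CRS} to describe the tails of $g$, once existence is known: a certain velocity average $\int_V b\,g\,dv$, with an explicit weight $b\ge0$, must be \emph{exactly} proportional to $e^{-\alpha|x|}$. We therefore subtract this average from the right hand side of the stationary equation and add $e^{-\alpha|x|}$ in its place. The new equation absorbs mass, so it is solved by a geometric series. A scalar differential equation with constant coefficients then shows that the two added terms cancel. The device of adding a damping term that vanishes a posteriori comes from the theory of kinetic boundary layers, see Ukai, Yang and Yu \cite{UYY}, and also \cite{Golse,LLS}, where it provides coercivity in $L^2$. In the present version it preserves positivity, and this yields the pointwise bounds as well.

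Section~\ref{sec:decay} is devoted to the main theorem. We correct the squared norm by the product of the flux and the primitive of the density. Correctors of this type go back to \cite{Herau,DMS}, and the primitive appears, as the gradient of a Poisson potential on the one-dimensional torus, in \cite{BHR}. The closest general result is due to Dietert \cite{Dietert}, who treats non-equilibrium steady states by inverting the divergence, following \cite{DHHM}. We define the macroscopic part of $f$ by its \emph{second} velocity moment. With this choice no derivative of the microscopic part occurs, and a Hardy inequality closes the estimate.

Section~\ref{sec:disp} discusses the scalar equation that determines $\alpha$. Its solvability is our hypothesis for the existence of $g$. It holds for \eqref{example}, and we show that it is necessary for the conclusion of \cite[Theorem 1]{CRS}, so that no generality is lost. We also point out that it does not follow from the hypotheses listed there without slightly more regularity of $K$. The finer description of the tails and the formal macroscopic limits in \cite{CRS} are not revisited.

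\section{Construction and exponential tails of the stationary state}\label{sec:stat}

Stationary states are the solutions, in the sense of distributions, of
\begin{equation}\label{stat}
 v\,\partial_x g+Kg=\int_V Kg\,dv\,.
\end{equation}
All functions are measurable, and pointwise relations are understood almost everywhere. Our assumptions are the following.
\begin{enumerate}[{\bf ({A}1)}]
\item $0<\Kmin\le K(x,v)\le\Kmax$.
\item $K(x,v)=K_+(v)$ for $x>0$, and $K(x,v)=K_+(-v)$ for $x<0$.
\item There are $\alpha,\kappa>0$ such that $K_+(v)-\alpha v\ge\kappa$ on $V$ and
\[
 \int_V v\,G(v)\,dv=0\,,\qquad\text{where}\quad G(v):=\frac1{K_+(v)-\alpha v}\,.
\]
\end{enumerate}
Since $K_+G=1+\alpha vG$, the last equation is the dispersion relation $\int_VK_+G\,dv=1$ of \cite{CRS}. We write
\[
 E(x):=e^{-\alpha|x|}\,,\qquad \bar\kappa:=\Kmax+\alpha/2\,.
\]

\begin{theorem}\label{thm:stat}
Assume {\bf (A1)--(A3)}. Then \eqref{stat} has a solution such that $g(x,v)=g(-x,-v)$ and
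\begin{equation}\label{bounds}
 \frac1{\bar\kappa}\,e^{-\alpha|x|}\le g(x,v)\le\frac N\kappa\,e^{-\alpha|x|}\,,\qquad
 N:=2+\frac{8\,\bar\kappa\,\Kmax^3}{\kappa^3\Kmin}\,.
\end{equation}
\end{theorem}

As $1/\bar\kappa\le G\le1/\kappa$, this is the estimate $C^{-1}e^{-\alpha x}G(v)\le g(x,v)\le Ce^{-\alpha x}G(v)$, $x\ge0$, of \cite[Theorem 1]{CRS}.

\begin{proof}
We first recall how to invert the left hand side of \eqref{stat}. For $v\ne0$ and $S\in L^1(\R)$, the ordinary differential equation $v\,\partial_xw+Kw=S$ has exactly one solution in $W^{1,1}(\R)$, namely
\[
 (RS)(x,v)=\int_0^\infty S(x-tv)\exp\Big(-\int_0^tK(x-sv,v)\,ds\Big)dt\,.
\]
It is nondecreasing with respect to $S$. The function $E$ solves this equation with right hand side $kE$, where $k(x,v):=K(x,v)-\alpha v\sign x\in[\kappa,\bar\kappa]$. By integration in $x$ and by comparison, respectively, we get for every $v\neq0$
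\begin{equation}\label{R}
 \int_\R K\,RS\,dx=\int_\R S\,dx\,,\qquad \frac E{\bar\kappa}\le RE\le\frac E\kappa\,.
\end{equation}

\step{Step 1. An equation with a source and a sink.}
Let $\theta:=4\kappa\Kmin$ and $b(x,v):=\theta v^2/k(x,v)$. Then
\begin{equation}\label{b}
 \eta\,v^2K\le b\le K\,,\qquad\text{with}\quad\eta:=\frac{\theta}{\bar\kappa\Kmax}\,.
\end{equation}
Hence the operator $PS:=\int_V(K-b)\,RS\,dv$ preserves positivity. By \eqref{R} it is a strict contraction of $L^1(\R)$:
\[
 \|PS\|_{L^1}\le\int_V(1-\eta v^2)\int_\R K\,R|S|\,dx\,dv=\Big(1-\frac\eta{12}\Big)\|S\|_{L^1}\,.
\]
We may therefore define
\[
 S:=\sum_{i\ge0}P^iE\,,\qquad g:=RS\,.
\]
Both $g$ and $v\,\partial_xg$ belong to $L^1(\R\times V)$. Since $K$, $b$ and $E$ are invariant under $(x,v)\mapsto(-x,-v)$, so is $g$. The relation $S=E+PS$ reads
\begin{equation}\label{damped}
 v\,\partial_xg+Kg=S=\int_VKg\,dv+q\,,\qquad\text{where}\quad q:=E-\int_Vb\,g\,dv\,.
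\end{equation}

\step{Step 2. The source and the sink cancel.}
The flux $j:=\int_Vvg\,dv$ is odd and belongs to $W^{1,1}(\R)$, so $j(0)=0$. Integration of \eqref{damped} over $V$ gives $\partial_xj=q$.

For $x>0$ we have $b=\theta v^2G$ and $KG=1+\alpha vG$. We multiply \eqref{damped} by $\theta vG$ and integrate over $V$. The right hand side does not depend on $v$ and disappears by {\bf (A3)}, which leaves
\[
 (\partial_x+\alpha)\int_Vb\,g\,dv+\theta j=0\,.
\]
As $(\partial_x+\alpha)E=0$, this means $(\partial_x+\alpha)q=\theta j$, that is,
\[
 \partial_x^2j+\alpha\,\partial_xj-\theta j=0\quad\text{on }(0,\infty)\,,\qquad j(0)=0\,.
\]
Thus $j=c\,(e^{\mu_+x}-e^{\mu_-x})$, with characteristic roots $\mu_-<0<\mu_+$. Integrability forces $c=0$. So $q=0$ for $x>0$, and by symmetry on $\R$. We have shown that $g$ solves \eqref{stat} and that
\begin{equation}\label{moment}
 \int_Vb\,g\,dv=E\,.
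\end{equation}

\step{Step 3. Pointwise bounds.}
The lower bound is $g\ge RE\ge E/\bar\kappa$. For the upper bound, we prove by induction that the partial sums $S_n:=\sum_{i<n}P^iE$ satisfy $S_n\le NE$, starting from $S_0=0$. Let $\delta:=\kappa/(4\Kmax)$, so that $N=2+2/(\eta\delta^2)$. For $|v|\ge\delta$ we use $RS_n\le g$, \eqref{b} and \eqref{moment}. For $|v|<\delta$ we use $RS_n\le NE/\kappa$. This gives
\[
 S_{n+1}\le E+\int_VK\,RS_n\,dv\le\Big(1+\frac1{\eta\delta^2}+2\delta\,\frac{\Kmax N}\kappa\Big)E=NE\,.
\]
Hence $S\le NE$ and $g\le NE/\kappa$.
\end{proof}

\section{Convergence to equilibrium by an explicit corrector}\label{sec:decay}

In this section we only assume {\bf (A1)}, and that $g$ is a solution of \eqref{stat} with
\begin{equation}\label{g-ass}
 c_1E\le g\le c_2E\,,\qquad E(x)=e^{-\alpha|x|}\,,
\end{equation}
for some $\alpha,c_1,c_2>0$. We set $\gamma:=c_2/c_1$ and $m(x):=\int_Vv^2g\,dv\ge c_1E/12$. Integrating \eqref{stat} against $1$ and $v$, and using the decay of $g$, we find
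\begin{equation}\label{g-mom}
 \int_Vvg\,dv=0\,,\qquad \partial_xm=-\int_VvKg\,dv\,.
\end{equation}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm of $X:=L^2(dv\,dx/g)\subset L^1(\R\times V)$, and let $\|\cdot\|_m$ be the norm of $L^2(dx/m)$. By the Cauchy--Schwarz inequality in $v$,
\begin{equation}\label{CS}
 \Big\|\int_V|vF|\,dv\Big\|_m\le\|F\|\qquad\text{for all }F\in X\,.
\end{equation}

By \eqref{g-ass}, free transport is a strongly continuous group on $X$, and $Q$ is bounded on $X$. A bounded perturbation of a generator is a generator with the same domain \cite[Section 3.1]{Pazy}. So \eqref{kinetic} defines a strongly continuous semigroup on $X$, which conserves mass. For initial data in the dense domain $\mathcal D:=\{f\in X:\ v\,\partial_xf\in X\}$, which contains $g$, the solution stays in $\mathcal D$ and is of class $C^1$ in time with values in $X$. In the two lemmas below, $f$ is such a solution, with total mass zero.

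We decompose it as
\[
 f=ug+r\,,\qquad u(t,x):=\frac1m\int_Vv^2f\,dv\,.
\]
The dissipation of the norm controls $r$.

\begin{lemma}\label{lem:micro}
We have $\displaystyle\frac d{dt}\|f\|^2\le-\frac{\Kmin}{3\gamma}\,\|r\|^2$.
\end{lemma}

\begin{proof}
Let $h:=f/g$ and $h':=h(t,x,v')$. In the identity $2h\,v\,\partial_xf=v\,\partial_x(gh^2)+h^2Q(g)$ all terms are integrable, and so is $gh^2$. This yields the usual entropy identity
\begin{align*}
 \frac d{dt}\|f\|^2&=\iint\big(2h\,Q(f)-h^2Q(g)\big)\,dv\,dx\\
 &=\iiint Kg\,\big(2h(h'-h)-(h'^2-h^2)\big)\,dv'dv\,dx=-\iiint Kg\,(h-h')^2\,dv'dv\,dx\,.
\end{align*}
Now $u$ is the mean of $h$ for the probability density $v^2g/m\le3\gamma$ on $V$. By Jensen's inequality,
\[
 \frac{r^2}g=g\,(h-u)^2\le3\gamma\,g\int_V(h-h')^2\,dv'\,.\qedhere
\]
\end{proof}

To control the whole of $f$ we introduce
\[
 \rho:=\int_Vf\,dv\,,\qquad j:=\int_Vvf\,dv\,,\qquad M:=\int_{-\infty}^x\rho\,dy\,,\qquad
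 I:=\int_\R\frac{M\,j}m\,dx\,.
\]

\begin{lemma}\label{lem:macro}
With $B:=7\sqrt\gamma/\alpha$ and $L:=2+B\Kmax$, we have
\[
 |I|\le B\|f\|^2\,,\qquad \frac{dI}{dt}\ge\|f\|^2-L\,\|f\|\,\|r\|\,.
\]
\end{lemma}

\begin{proof}
Since the mass is zero, $|M(x)|\le\int_0^\infty|\rho(x+s\sign x)|\,ds$. The map $\rho\mapsto\rho(x+s\sign x)$ has norm at most $e^{-\alpha s/2}$ on $L^2(dx/E)$. Minkowski's inequality thus gives the Hardy inequality $\int M^2/E\,dx\le4\alpha^{-2}\int\rho^2/E\,dx$. As $\rho^2\le c_2E\int_Vf^2/g\,dv$ and $m\ge c_1E/12$, we obtain $\|M\|_m^2\le48\gamma\alpha^{-2}\|f\|^2$. Moreover $j=\int_Vvr\,dv$ by \eqref{g-mom}. In view of \eqref{CS},
\begin{equation}\label{Mj}
 \|M\|_m\le B\|f\|\,,\qquad\|j\|_m\le\|f\|\,,\qquad\|j\|_m\le\|r\|\,.
\end{equation}
This proves the first claim, and shows that $I$ is of class $C^1$ in time.

Integration of \eqref{kinetic} against $1$ and $v$ gives $\partial_t\rho+\partial_xj=0$ and, by \eqref{g-mom},
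\[
 \partial_tj+\partial_x(mu)=-\int_VvKf\,dv=u\,\partial_xm-\int_VvKr\,dv\,.
\]
Therefore
\[
 \partial_tM=-j\,,\qquad\partial_tj=-m\,\partial_xu-\int_VvKr\,dv\,.
\]
The functions $M$, $\rho$, $mu$ and $m\,\partial_xu$ belong to $L^2(dx/m)$, the last one by the equation just written. So $Mu\in W^{1,1}(\R)$, and an integration by parts gives
\[
 \frac{dI}{dt}=\int_\R\rho\,u\,dx-\|j\|_m^2-\int_\R\frac Mm\int_VvKr\,dv\,dx\,.
\]
The first term equals $\langle f,ug\rangle=\|f\|^2-\langle f,r\rangle$. By \eqref{Mj} and \eqref{CS}, the other two are bounded in absolute value by $\|f\|\,\|r\|$ and $B\Kmax\|f\|\,\|r\|$.
\end{proof}

Adding the two estimates gives the main theorem of \cite{CRS}, with explicit constants.

\begin{theorem}\label{thm:main}
Assume {\bf (A1)}, and let $g$ be a solution of \eqref{stat} satisfying \eqref{g-ass}, for instance the one of Theorem~\ref{thm:stat}. Let $f_I\in L^2(dv\,dx/g)$, and let $f_\infty$ be the multiple of $g$ with the same mass as $f_I$. Then the solution of \eqref{kinetic} with initial datum $f_I$ satisfies, for all $t\ge0$,
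\[
 \|f(t)-f_\infty\|\le\sqrt3\,e^{-\lambda t}\,\|f_I-f_\infty\|\,,\qquad
 \lambda:=\frac{\Kmin}{9\gamma\,\big(2+7\Kmax\sqrt\gamma/\alpha\big)^2}\,.
\]
Every integrable stationary state is a multiple of $g$.
\end{theorem}

\begin{proof}
By density and linearity we may assume $f_I\in\mathcal D$ and $f_\infty=0$. Let
\[
 H:=\|f\|^2-\eps I\,,\qquad\eps:=\frac{2\Kmin}{3\gamma L^2}=6\lambda\,.
\]
Since $L^2\ge8B\Kmax$, we have $\eps B\le1/2$, and so $\frac12\|f\|^2\le H\le\frac32\|f\|^2$. By Lemmas~\ref{lem:micro} and~\ref{lem:macro},
\[
 \frac{dH}{dt}\le-\frac{\eps L^2}2\|r\|^2-\eps\|f\|^2+\eps L\,\|f\|\,\|r\|\le-\frac\eps2\|f\|^2\le-2\lambda H\,,
\]
and the estimate follows.

The semigroup preserves positivity and mass, so it contracts the $L^1$ norm. As $X$ is dense in $L^1$, we get $f(t)\to f_\infty$ in $L^1$ for every integrable $f_I$. If $f_I$ is stationary, this means $f_I=f_\infty$.
\end{proof}

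\section{The dispersion relation}\label{sec:disp}

It remains to discuss {\bf (A3)}. We assume {\bf (A1)--(A2)} and set
\[
 \Phi(a):=\int_V\frac{v\,dv}{K_+(v)-av}\,.
\]
The integrand is nondecreasing in $a$ as long as its denominator is positive.

\subsection*{The two-valued turning rate}
Let $K$ be given by \eqref{example} and let $0\le a\le4\chi$. For $v\in(0,1/2)$, the quantity $s:=\chi-av$ lies in $[-\chi,\chi]$, and the denominator at $\pm v$ equals $1\pm s$. Hence
\[
 \Phi(a)=-2\int_0^{1/2}\frac{v\,s}{1-s^2}\,dv\,.
\]
For $a=2\chi$ we have $s>0$, so $\Phi(2\chi)<0$. For $a=4\chi$, $s$ is odd about $v=1/4$ and negative for $v>1/4$, so $\Phi(4\chi)>0$. Thus {\bf (A3)} holds with $2\chi<\alpha<4\chi$ and $\kappa=1-\chi$. Theorems~\ref{thm:stat} and~\ref{thm:main} apply for every $\chi\in(0,1)$ and give
\[
 \gamma\le C(1-\chi)^{-5}\,,\qquad\lambda\ge c\,\chi^2(1-\chi)^{11}\,,
\]
with absolute constants $C,c>0$. The factor $\chi^2$ agrees with the time scale of the formal diffusion limit in \cite[Section 4]{CRS}.

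\subsection*{General turning rates}
In place of {\bf (A3)}, it is assumed in \cite{CRS} that $\Phi(0)<0$ and that $K_+$ is continuous except for a possible jump at $v=0$. The next result compares the two settings.

\begin{proposition}\label{prop:disp}
\begin{enumerate}[(i)]
\item If $\Phi(0)<0$ and $K_+$ is Lipschitz continuous on $(0,1/2]$, then {\bf (A3)} holds.
\item Suppose that \eqref{stat} has a bounded solution with $C^{-1}G_0(v)\le e^{\alpha x}g(x,v)\le C\,G_0(v)$ for $x\ge0$, where $\alpha>0$ and $G_0$ is any positive function. Then {\bf (A3)} holds with this $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The ratio $K_+(v)/v$ attains its minimum $a_*$ over $(0,1/2]$ at some $v_*$. For $0\le a<a_*$ we have $K_+-av\ge(1-a/a_*)\Kmin$ on $V$, and $\Phi$ is continuous on $[0,a_*)$. Since $0\le K_+(v)-a_*v\le C|v-v_*|$ for $v>0$, monotone convergence gives $\Phi(a)\to+\infty$ as $a\uparrow a_*$. So $\Phi$ vanishes somewhere in $(0,a_*)$.

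(ii) The function $G_0$ is bounded because $g$ is. So $w:=e^{\alpha x}g$ is bounded for $x>0$, where it solves $v\,\partial_xw+(K_+-\alpha v)w=\int_VK_+w\,dv$. Let $\bar w\ge G_0/C$ be a weak-$*$ limit point in $L^\infty(V)$ of the averages $\ell^{-1}\int_0^\ell w\,dx$ as $\ell\to\infty$. The average of $v\,\partial_xw$ tends to zero, so
\[
 (K_+-\alpha v)\,\bar w=\int_VK_+\bar w\,dv=:c>0\,.
\]
Hence $K_+-\alpha v\ge c/\|\bar w\|_\infty$, $G=\bar w/c$ and $\int_VK_+G\,dv=1$, which is {\bf (A3)}.
\end{proof}

By (ii), Theorem~\ref{thm:stat} covers every turning rate for which the conclusion of \cite[Theorem 1]{CRS} is true.

\begin{remark}
In (i), Lipschitz continuity cannot be replaced by continuity. Take $K_+(v)=1+v$ for $v<0$ and $K_+(v)=v+4\sqrt{1-2v}$ for $v>0$. The lower bound in {\bf (A3)} requires $\alpha<1$, whereas
\[
 \Phi(a)\le\Phi(1)=-\frac18+\frac1{12}<0\qquad\text{for }0\le a\le1\,.
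\]
This rate satisfies the hypotheses (H1)--(H4) of \cite{CRS}, but not {\bf (A3)}. The blow-up of the dispersion function used in the first step of the proof of \cite[Theorem 1]{CRS} thus needs an additional assumption, such as the one in (i). This affects neither the case \eqref{example} nor the decay theorem, which is stated under \eqref{g-ass}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHR} M. Bessemoulin-Chatard, M. Herda and T. Rey, \emph{Hypocoercivity and diffusion limit of a finite volume scheme for linear kinetic equations}, Math. Comp. 89 (2020); arXiv:1812.05967.

\bibitem{BEZ} \'E. Bouin, J. Evans and L. Ziviani, \emph{Sub-exponential tails in biased run and tumble equations with unbounded velocities}, arXiv:2505.08061.

\bibitem{Calvez} V. Calvez, \emph{Chemotactic waves of bacteria at the mesoscale}, J. Eur. Math. Soc. 22 (2020); arXiv:1607.00429.

\bibitem{CRS} V. Calvez, G. Raoul and C. Schmeiser, \emph{Confinement by biased velocity jumps: aggregation of Escherichia coli}, Kinet. Relat. Models 8 (2015); arXiv:1404.0643. Statements and numbering are those of the arXiv version.

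\bibitem{Dietert} H. Dietert, \emph{$L^2$-hypocoercivity for non-equilibrium kinetic equations}, arXiv:2310.13456.

\bibitem{DHHM} H. Dietert, F. H\'erau, H. Hutridurga and C. Mouhot, \emph{Quantitative geometric control in linear kinetic theory}, arXiv:2209.09340.

\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015), 3807--3828.

\bibitem{EY} J. Evans and H. Yolda\c{s}, \emph{On the asymptotic behaviour of a run and tumble equation for bacterial chemotaxis}, SIAM J. Math. Anal. 55 (2023); arXiv:2103.16524.

\bibitem{Golse} F. Golse, \emph{Analysis of the boundary layer equation in the kinetic theory of gases}, Bull. Inst. Math. Acad. Sin. (N.S.) 3 (2008), 211--242.

\bibitem{Herau} F. H\'erau, \emph{Hypocoercivity and exponential time decay for the linear inhomogeneous relaxation Boltzmann equation}, Asymptot. Anal. 46 (2006), 349--359.

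\bibitem{LLS} Q. Li, J. Lu and W. Sun, \emph{A convergent method for linear half-space kinetic equations}, arXiv:1408.6630.

\bibitem{MW} S. Mischler and Q. Weng, \emph{On a linear runs and tumbles equation}, Kinet. Relat. Models 10 (2017); arXiv:1602.03474.

\bibitem{Pazy} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{UYY} S. Ukai, T. Yang and S.-H. Yu, \emph{Nonlinear boundary layers of the Boltzmann equation: I. Existence}, Comm. Math. Phys. 236 (2003), 373--393.

\end{thebibliography}

\end{document}
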